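\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.25in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{{\rm pr}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem*{theorem11}{\bf Theorem 1.1}
\newtheorem*{corollary12}{\bf Corollary 1.2}
\newtheorem*{theorem13}{\bf Theorem 1.3}
\newtheorem*{theorem14}{\bf Theorem 1.4}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{question}[theorem]{\bf Question}

\begin{document}

\title{When does the action on cohomology determine a dynamical degree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational self-map of a $k$-dimensional projective manifold need not be
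algebraically stable on any birational model. We prove that, nevertheless, its
first and $(k-1)$-st dynamical degrees are the limits of the spectral radii of its
action on the cohomology of smooth models. In every other non-trivial degree this
fails: any dominant rational self-map of $\P^k$ without a hypersurface of fixed
points has a smooth model on which it acts nilpotently on $H^{p,p}$ for all
$2\le p\le k-2$. We end with a cautionary example in which blowing up makes the
spectral radius arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a complex projective manifold of dimension $k\ge 2$ and let
$f:X_0\dashrightarrow X_0$ be a dominant rational map. A {\em model} is a complex
projective manifold $X$ together with a birational map $X\dashrightarrow X_0$. We
write $f$ also for the induced self-map of $X$. If $\Gamma_f\subset X\times X$ is
its graph and $\pi_1,\pi_2$ are the two projections, then $f$ acts on $H^*(X;\C)$ by
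\begin{equation}\label{EQN:PULLBACK}
f^*\alpha:=\pi_{1*}\big([\Gamma_f]\cdot\pi_2^*\alpha\big).
\end{equation}
Let
\[
r_p(X):=\text{the spectral radius of } f^*:H^{p,p}(X)\to H^{p,p}(X).
\]
This algebraic integer is obtained from one linear map, but it depends on the model.

The quantities of dynamical interest are instead the {\em dynamical degrees}. Fix
a very ample class $H$ on $X_0$ and put
\[
\deg_p(f^n):=\int_{X_0}(f^n)^*(H^p)\cdot H^{k-p},\qquad
\lambda_p:=\lim_{n\to\infty}\deg_p(f^n)^{1/n}.
\]
The limit exists and depends neither on $H$ nor on the model \cite{RS,DS}. If $f$
is {\em $p$-stable} on $X$, that is, if $(f^n)^*=(f^*)^n$ on $H^{p,p}(X)$ for all
$n\geq 1$, then $\lambda_p=r_p(X)$. The standard way to compute $\lambda_p$ is
therefore to look for a $p$-stable model. Roeder \cite{ROEDER} explains, in terms
of intersection theory, the criteria that are used to recognize one.

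Diller and Favre \cite{DF} proved that every birational surface map has a
$1$-stable model. Beyond this case the method can fail. Favre \cite{FAVRE} found
monomial surface maps with no stable model. Bell, Diller and Jonsson \cite{BDJ}
found a surface map for which $\lambda_1$ is transcendental, and with Krieger
\cite{BDJK} they found a birational map of $\P^3$ with the same property. See
\cite{KUZ} for a recent account. For such maps the growth of degrees is now
studied on infinite-dimensional spaces of classes \cite{BFJ,DANG_FAVRE}, or by
inequalities between mixed degrees \cite{XIE,HU}.

\vspace{0.1in}
This leaves the question of whether the numbers $r_p(X)$ still determine
$\lambda_p$ when no model is stable. On $\P^k$ one has $\lambda_p\le r_p$ for every
$p$ \cite{RS}, and one expects a better model to give a better bound. The natural
guess is thus
\begin{equation}\label{EQN:GUESS}
\lambda_p=\inf_X r_p(X).
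\end{equation}
We will show that {\em \eqref{EQN:GUESS} holds for all maps in dimension $k$ if
and only if $p\in\{0,1,k-1,k\}$.} The cases $p=0$ and $p=k$ are trivial.

We say that $X'$ {\em dominates} $X$ if the induced birational map
$X'\dashrightarrow X$ is holomorphic. Any two models are dominated by a third, and
limits over models will always refer to this order.

\begin{theorem}\label{THM:APPROX}
Let $p=1$ or $p=k-1$. There are models $X_1,X_2,\ldots$ such that the following hold.
\begin{enumerate}
\item[(i)] Every model $X$ satisfies $r_p(X)\ge\lambda_p$.
\item[(ii)] If $X$ dominates $X_m$, then
$r_p(X)\le\big(k\deg_p(f^{m+1})/H^k\big)^{1/(m+1)}$. In particular,
\[
\lambda_p=\inf_X r_p(X)=\lim_X r_p(X).
\]
\item[(iii)] If $\sqrt{\lambda_2}/\lambda_1<\delta<1$, there is a constant $C$ such
that $r_1(X)\le\lambda_1+C\delta^m$ whenever $X$ dominates $X_m$.
\end{enumerate}
\end{theorem}

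In dimension three this accounts for all of the dynamical degrees, and one can
control the rest of the cohomology too.

\begin{corollary}\label{COR:THREEFOLD}
Suppose that $k=3$ and $H^1(X_0)=0$. Then the spectral radius of $f^*$ on the whole
of $H^*(X)$ is at least $\max_p\lambda_p$ for every model $X$, and its limit over
models is $\max_p\lambda_p$.
\end{corollary}

In the intermediate degrees even the inequality $\lambda_p\le r_p(X)$ is false.
This is not a feature of a few special maps: for essentially every map of $\P^k$, a
birational change of coordinates removes all of the non-zero eigenvalues.

\begin{theorem}\label{THM:NILPOTENT}
Let $k\ge4$. There is a smooth quadric bundle $X\to\P^1$ of dimension $k$ with the
following property. If $f:\P^k\dashrightarrow\P^k$ is a dominant rational map that
does not fix any hypersurface pointwise, then there is a birational map
$X\dashrightarrow\P^k$ such that, on the resulting model,
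\[
f^*\circ f^*=0\quad\text{on } H^{p,p}(X)\quad\text{for every } 2\le p\le k-2.
\]
\end{theorem}

Since $\lambda_p\ge1$, this disproves \eqref{EQN:GUESS} in all of the remaining
cases. The theorem applies, for instance, to every holomorphic endomorphism of
$\P^k$ of degree $d\ge2$, for which $\lambda_p=d^p$. Nor can one repair
\eqref{EQN:GUESS} by considering only sufficiently high models.

\begin{theorem}\label{THM:UNBOUNDED}
Let $k=4$ and suppose that every dense Zariski open subset of $X_0$ contains a
periodic orbit of $f$ of period at least two. Then every model is dominated by
models on which $r_2$ is arbitrarily large.
\end{theorem}

The hypothesis holds for every map of finite order other than the identity. It also
holds if one dynamical degree is strictly larger than all of the others, because Xie
\cite{XIE} proved that the periodic orbits of such a map that lie in a given dense
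open set are Zariski dense.

\begin{remark}
For surfaces, the convergence of $r_1(X)$ to $\lambda_1$ goes back to the
construction of eigenclasses by Boucksom, Favre and Jonsson \cite{BFJ}. Our proof of
Theorem \ref{THM:APPROX} is short and its tools are standard. It combines a
Perron--Frobenius argument with Siu's inequality, whose use for degree growth we take
from \cite{DANG} and \cite{XIE}. Part (iii) also relies on \cite{DANG_FAVRE}. In
Theorem \ref{THM:NILPOTENT} we follow \cite{ROEDER} in studying $f^*$ through the
class of the graph.
\end{remark}

\begin{remark}
We do not obtain a method for computing the intermediate dynamical degrees. In
particular, we cannot decide whether {\em some} well-chosen sequence of models
always satisfies $r_p\to\lambda_p$; see Question \ref{QUESTION}.
\end{remark}

In \S\ref{SEC:BACKGROUND} we collect the facts that we need from cohomology and
intersection theory. In \S\ref{SEC:TRANSFORMS} we follow a hyperplane section under
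the iterates of $f$, forwards and backwards. Theorem \ref{THM:APPROX} and Corollary
\ref{COR:THREEFOLD} are proved in \S\ref{SEC:APPROX}, and Theorem
\ref{THM:NILPOTENT} in \S\ref{SEC:NILPOTENT}. The construction that proves Theorem
\ref{THM:UNBOUNDED} is given in \S\ref{SEC:CAUTION}.

\section{Background from cohomology and intersection theory}\label{SEC:BACKGROUND}

Let $X$ be a model. Choose a projective manifold $Y$ and holomorphic maps
$a,b:Y\to X$, with $a$ birational and $b=f\circ a$. Then \eqref{EQN:PULLBACK} can be
written as $f^*=a_*b^*$; see \cite[\S3]{ROEDER}. Its adjoint for the Poincar\'e
pairing is $f_*:=b_*a^*$. Hence
\begin{equation}\label{EQN:DUALITY}
r_{k-1}(X)\ \text{ is the spectral radius of } f_*:H^{1,1}(X)\to H^{1,1}(X).
\end{equation}
The same two formulas define $f^*D$ and $f_*D$ for a divisor $D$ on $X$, and both
operations preserve effective divisors.

For every $n$ there are dense Zariski open sets $U_0,\ldots,U_n\subset X$ such that,
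for $0\le j<n$,
\begin{equation}\label{EQN:GOOD}
\begin{gathered}
a^{-1}(U_j)=b^{-1}(U_{j+1}),\qquad a \text{ is an isomorphism over } U_j,\\
f:U_j\to U_{j+1}\ \text{ is a finite unramified cover.}
\end{gathered}
\end{equation}
Indeed, it suffices to take $U_n$ small enough and to let
$U_j=a(b^{-1}(U_{j+1}))$. These sets can be made to avoid any given proper
subvariety. Over them, $f^*$ and $f_*$ are the usual pullback and pushforward of
divisors under a finite cover.

For $\alpha,\beta\in H^{1,1}(X;\R)$ we write $\alpha\le\beta$ if $\beta-\alpha$ is
pseudoeffective. The pseudoeffective cone is closed and convex, it contains no line,
and its interior consists of the big classes. Both $f^*$ and $f_*$ preserve it.

\begin{lemma}\label{LEM:PF}
Let $T$ be a linear map of $H^{1,1}(X;\R)$ that preserves the pseudoeffective cone.
If $T\alpha\le r\alpha$ for a big class $\alpha$ and some $r>0$, then the spectral
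radius of $T$ is at most $r$.
\end{lemma}

\begin{proof}
Every class $\beta$ satisfies $-c\alpha\le\beta\le c\alpha$ for some $c>0$. Thus
$-c\alpha\le r^{-n}T^n\beta\le c\alpha$ for all $n$. The classes between $-c\alpha$
and $c\alpha$ form a bounded set, since the cone is closed and contains no line.
\end{proof}

We will use two inequalities for nef $\R$-divisor classes $A$ and $B$ on a
$k$-dimensional projective manifold. The Khovanskii--Teissier inequality says that
the sequence $i\mapsto A^i\cdot B^{k-i}$ is log-concave \cite[\S1.6]{LAZ}. Siu's
inequality \cite[Thm. 2.2.15]{LAZ} says that
\begin{equation}\label{EQN:SIU}
A^k>k\,A^{k-1}\cdot B\quad\Longrightarrow\quad B\le A.
\end{equation}
When $A$ is also big, we can apply this to multiples of $A$ and pass to the limit,
obtaining
\begin{equation}\label{EQN:SIU2}
B\le k\,\frac{A^{k-1}\cdot B}{A^k}\,A.
\end{equation}

Finally, we need two facts about cycles.

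\begin{lemma}[Kleiman {\cite{KLEIMAN}}]\label{LEM:KLEIMAN}
Let a connected algebraic group act transitively on a variety $\Omega$, and let
$V\to\Omega$ and $V'\to\Omega$ be morphisms. For a general group element $g$, the
fiber product $gV\times_\Omega V'$ has dimension at most $\dim V+\dim V'-\dim\Omega$.
\end{lemma}

\begin{lemma}[{\cite[Ch. 6, 8 and 19]{FULTON}}]\label{LEM:SUPPORT}
Let $u:M\to N$ be a holomorphic map of projective manifolds and let $V\subset N$ be
a subvariety of codimension $c$. Then $u^*[V]$ is the class of a cycle of codimension
$c$ supported on $u^{-1}(V)$. If $u$ is an isomorphism over an open set, this cycle
agrees with $V$ over that set.
\end{lemma}

\section{Transforms of a hyperplane section}\label{SEC:TRANSFORMS}

Let $V\subset\C(X_0)$ be a finite-dimensional space of rational functions that
defines the complete linear system $|H|$. For $s\in V\setminus\{0\}$ and $j\ge0$,
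consider the rational functions
\[
s_j^+:=s\circ f^j,\qquad s_j^-(x):=\prod_{f^j(y)=x}s(y).
\]
Thus $s_j^-$ is the norm of $s$ with respect to $f^j$. Both depend polynomially on
$s$, so that for each sign the functions $s_j^\pm$ span a finite-dimensional space
$W_j^\pm\subset\C(X_0)$.

On a model $X$, let $F_j^\pm$ be the smallest divisor for which
${\rm div}(u)+F_j^\pm$ is effective for all non-zero $u\in W_j^\pm$. These effective
divisors form a linear system without fixed components, which we also call
$W_j^\pm$. Put
\[
D_j^\pm(s):={\rm div}(s_j^\pm)+F_j^\pm,\qquad
H_j^\pm:=[D_j^\pm(s)]\in H^{1,1}(X;\R).
\]
If $X'$ dominates $X$, the class $H_j^\pm$ on $X'$ pushes forward to the class
$H_j^\pm$ on $X$. Since $V$ is irreducible and the $s_j^\pm$ span $W_j^\pm$, we have:
\begin{enumerate}
\item[(a)] Given a proper subvariety of $X$, a general $D_j^\pm(s)$ has no component
inside it.
\item[(b)] If $W_j^\pm$ has no base points on $X$, then $H_j^\pm$ is nef and a
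general $D_j^\pm(s)$ misses any given finite set.
\end{enumerate}
On a model that dominates $X_0$, the class $H_0^\pm$ is the pullback of $H$. It is
nef and big, and we denote it by $H$.

To treat both signs at once, we write $T^+:=f^*$ and $T^-:=f_*$.

\begin{lemma}\label{LEM:SHIFT}
On every model $X$ we have $H_n^\pm\le(T^\pm)^nH_0^\pm$ for all $n\ge 0$. If
$W_j^\pm$ has no base points on $X$, then $T^\pm H_j^\pm=H_{j+1}^\pm$.
\end{lemma}

\begin{proof}
Choose open sets as in \eqref{EQN:GOOD} that avoid the finitely many divisors
$F_i^\pm$ involved. Over these sets, $T^\pm$ sends ${\rm div}(s_i^\pm)$ to
${\rm div}(s_{i+1}^\pm)$. Hence the effective divisor $(T^\pm)^nD_0^\pm(s)$ agrees
with $D_n^\pm(s)$ on a dense open set that does not depend on $s$. By (a), a general
$D_n^\pm(s)$ has no component outside of this set. This proves the inequality.

For the second claim use \eqref{EQN:GOOD} with $n=1$, and let
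$Y^\circ=a^{-1}(U_0)=b^{-1}(U_1)$. By (b), for general $s$ neither of the two
pullbacks of $D_j^\pm(s)$ to $Y$ contains a component of $Y\setminus Y^\circ$. So
$T^\pm D_j^\pm(s)$, like $D_{j+1}^\pm(s)$, is the closure of its restriction to the
open set on which these two divisors agree.
\end{proof}

Applying the second claim on $X_0$, with $j=0$ and with $f^n$ in place of $f$, we
find that $H_n^+=(f^n)^*H$ and $H_n^-=(f^n)_*H$ on $X_0$. By the projection formula,
on every model dominating $X_0$ we have
\begin{equation}\label{EQN:DEGREES}
H_n^+\cdot H^{k-1}=\deg_1(f^n),\qquad H_n^-\cdot H^{k-1}=\deg_{k-1}(f^n).
\end{equation}

\section{Proof of the approximation theorem}\label{SEC:APPROX}

By Hironaka's theorem, for each $m\geq 1$ there is a model $X_m$ dominating $X_0$ on
which none of the systems $W_0^\pm,\ldots,W_m^\pm$ has base points. The same is then
true on every model that dominates $X_m$. We recall each statement before proving it.

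\begin{theorem11}
Let $p=1$ or $p=k-1$. Then:
\begin{enumerate}
\item[(i)] Every model $X$ satisfies $r_p(X)\ge\lambda_p$.
\item[(ii)] If $X$ dominates $X_m$, then
$r_p(X)\le\big(k\deg_p(f^{m+1})/H^k\big)^{1/(m+1)}$.
\item[(iii)] If $\sqrt{\lambda_2}/\lambda_1<\delta<1$, there is a constant $C$ such
that $r_1(X)\le\lambda_1+C\delta^m$ whenever $X$ dominates $X_m$.
\end{enumerate}
\end{theorem11}

\begin{proof}
We use the sign $+$ when $p=1$ and the sign $-$ when $p=k-1$, and we drop it from
the notation. By \eqref{EQN:DUALITY}, $r_p(X)$ is the spectral radius of $T$ on
$H^{1,1}(X;\R)$.

\vspace{0.05in}
(i) Since $\lambda_p$ does not depend on the model, we may take $X_0=X$. Lemma
\ref{LEM:SHIFT} and \eqref{EQN:DEGREES} give $T^nH\cdot H^{k-1}\ge\deg_p(f^n)$, and
we take $n$-th roots.

\vspace{0.05in}
(ii) Define $r>0$ by $r^{m+1}=k\deg_p(f^{m+1})/H^k$. On a model that dominates both
$X$ and $X_{m+1}$ the class $H_{m+1}$ is nef, so \eqref{EQN:SIU2} and
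\eqref{EQN:DEGREES} give $H_{m+1}\le r^{m+1}H$. Pushing forward, we get the same
inequality on $X$. The class
\[
\alpha:=\sum_{j=0}^m r^{-j}H_j
\]
is big on $X$, because $H_0=H$ is big and the other terms are nef. By Lemma
\ref{LEM:SHIFT},
\[
T\alpha=r\alpha-rH+r^{-m}H_{m+1}\le r\alpha .
\]
Lemma \ref{LEM:PF} now gives $r_p(X)\le r$.

\vspace{0.05in}
(iii) Write $\lambda=\lambda_1$, $d_n=\deg_1(f^n)$ and $e_n=\deg_2(f^n)$. Choose
$\eta$ with $\sqrt{\lambda_2}<\eta<\delta\lambda$ and put
\[
t:=\eta^m,\qquad \varepsilon:=(\eta/\lambda)^m\le\delta^m.
\]
Dang and Favre \cite[Thm. 1]{DANG_FAVRE} proved that $d_n=c\lambda^n+O(\eta^n)$ with
$c>0$. Moreover $e_n=O(\eta^{2n})$. Therefore
\begin{equation}\label{EQN:RATIOS}
\frac{d_{m+1}}{d_m}=\lambda+O(\varepsilon),\qquad
\frac{e_m}{t\,d_m}=O(\varepsilon),
\end{equation}
with constants that do not depend on $m$. By (ii) it is enough to consider large $m$.

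By \eqref{EQN:SIU2} we have $H_1\le KH$ on $X_1$, where $K=kd_1/H^k$. We work on a
model that dominates $X$ and $X_{m+1}$, and on which $f^m$ induces a holomorphic map
to $X_1$. Pulling back by this map gives $H_{m+1}\le KH_m$. Also, log-concavity gives
\[
H_m^{i+1}\cdot H^{k-1-i}\le d_m\,(e_m/d_m)^{i}\qquad (0\le i\le k-1).
\]
Let $0<\mu\le\lambda+1$ and $A:=\mu H_m+tH$. Keeping one term of the expansion of
$A^k$, we find
\[
A^k\ge k\,t^{k-1}d_m\,\mu .
\]
On the other hand, by the last two estimates and \eqref{EQN:RATIOS},
\[
k\,A^{k-1}\cdot H_{m+1}\le
k\,t^{k-1}\left(d_{m+1}+Kd_m\sum_{i=1}^{k-1}\binom{k-1}{i}
\Big(\frac{\mu\,e_m}{t\,d_m}\Big)^{i}\right)
\le k\,t^{k-1}d_m\,(\lambda+C_1\varepsilon),
\]
where $C_1>0$ depends neither on $m$ nor on $\mu$. Take $\mu=\lambda+2C_1\varepsilon$,
which is allowed for large $m$. Then \eqref{EQN:SIU} gives
\[
H_{m+1}\le\mu H_m+tH,
\]
and this inequality pushes forward to $X$.

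Finally let $r:=\mu+\varepsilon$. Since $r\ge\lambda$, we have
$tr^{-m}\le\varepsilon$. The big class
\[
\alpha:=H_m+t\sum_{j=0}^{m-1}r^{-j-1}H_j
\]
on $X$ therefore satisfies
\[
T\alpha=H_{m+1}+t\sum_{j=1}^{m}r^{-j}H_j
\le(\mu+tr^{-m})H_m+t\sum_{j=0}^{m-1}r^{-j}H_j\le r\alpha .
\]
By Lemma \ref{LEM:PF}, $r_1(X)\le r=\lambda+(2C_1+1)\varepsilon$.
\end{proof}

\begin{remark}
The inequality $H_{m+1}\le\mu H_m+tH$ is sharper than one might expect from
\eqref{EQN:SIU2}, which loses a factor of $k$. The reason is that the same factor
appears in the dominant term of $A^k$, and the two cancel.
\end{remark}

\begin{corollary12}
Suppose that $k=3$ and $H^1(X_0)=0$. Then the spectral radius of $f^*$ on $H^*(X)$
is at least $\max_p\lambda_p$ for every model $X$, and its limit over models is
$\max_p\lambda_p$.
\end{corollary12}

\begin{proof}
We have $r_0=1=\lambda_0$ and $r_3=\lambda_3$, and Theorem \ref{THM:APPROX} takes
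care of $r_1$ and $r_2$. It remains to show that, on every model, the eigenvalues
on $H^{p,q}(X)$ with $p\ne q$ have modulus at most $\max_p\lambda_p$. Since the first
Betti number is a birational invariant, $H^1$ and $H^5$ vanish on $X$ and on $Y$.

In particular, all classes in $H^3(X)$ and $H^3(Y)$ are primitive. By the
Hodge--Riemann relations, $\|\alpha\|^2:=|\int\alpha\wedge\overline\alpha\,|$ defines a
Hermitian norm on each $H^{p,3-p}$. The map $b^*$ multiplies this norm by
$\sqrt{\lambda_3}$, while $a_*$ is the adjoint of the isometry $a^*$. So $f^*$ has
norm at most $\sqrt{\lambda_3}$ on $H^{p,3-p}(X)$.

By conjugation and duality, the remaining eigenvalues have the same moduli as those
of $f^*$ and $f_*$ on $H^{2,0}(X)$. These operators are the pullback and the trace of
holomorphic $2$-forms, and so they are compatible with iteration. Let $\Omega$ be a
K\"ahler form and let $\omega\neq0$ be a holomorphic $2$-form. We have
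$0\le\omega\wedge\overline\omega\le c\,\Omega^2$ for some $c>0$. If
$f^*\omega=\nu\omega$, then
\[
|\nu|^{2n}\int\omega\wedge\overline\omega\wedge\Omega
\le c\int(f^n)^*\Omega^2\wedge\Omega ,
\]
which gives $|\nu|\le\sqrt{\lambda_2}$. If $f_*\omega=\nu\omega$, we apply the
Cauchy--Schwarz inequality to the $\lambda_3^n$ inverse branches of $f^n$ and obtain
\[
|\nu|^{2n}\int\omega\wedge\overline\omega\wedge\Omega
\le c\,\lambda_3^n\int\Omega^2\wedge(f^n)^*\Omega .
\]
Hence $|\nu|\le\sqrt{\lambda_1\lambda_3}$.
\end{proof}

\section{A model with nilpotent action in the intermediate degrees}
\label{SEC:NILPOTENT}

Let $k\ge4$. In this section $H$ is the hyperplane class of $\P^k$. On $\P^k$, a
general linear subspace of codimension $p$ meets one of codimension $k-p$ once. We
will construct a model on which the transforms of these two subspaces have
intersection number zero.

Write points of $\P^k$ as $[x:u]$, with $x\in\C^{k-1}$ and $u\in\C^2$, and let $q$ be
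a non-degenerate quadratic form on $\C^{k-1}$. Put
\[
\Pi:=\{u=0\}\cong\P^{k-2},\qquad Q:=\{u=0,\ q(x)=0\}\subset\Pi .
\]
The blow-up $B$ of $\P^k$ along $\Pi$ is the bundle of lines in
$\cO^{k-1}\oplus\cO(-1)$ over $\P^1$. Its exceptional divisor is $\Pi\times\P^1$.
Using the pairing between $\cO(-1)$ and $\cO(1)$, define
\[
X:=\{[x:u:v]\,:\,q(x)=uv\}\subset\P\big(\cO^{k-1}\oplus\cO(-1)\oplus\cO(1)\big).
\]
This is a Zariski locally trivial bundle of smooth quadrics over $\P^1$, so it is a
projective manifold of dimension $k$. It contains the section
$\Lambda:=\{x=0,\ u=0\}\cong\P^1$.

Projection from $\Lambda$ is the birational map $X\dashrightarrow B$ given by
$[x:u:v]\mapsto[x:u]$. On each fiber it is the stereographic projection of a
quadric. The classical factorization of that projection shows that the blow-up
$\widehat X$ of $X$ along $\Lambda$ is also the blow-up of $B$ along $Q\times\P^1$,
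and that the exceptional divisor $D$ over $\Lambda$ is the proper transform of
$\Pi\times\P^1$. We obtain birational morphisms
\[
X\xleftarrow{\ \pi\ }\widehat X\xrightarrow{\ \tau\ }\P^k .
\]
The map $\tau$ is an isomorphism over $\P^k\setminus\Pi$. Its fibers have dimension
$1$ over $\Pi\setminus Q$, and dimension $2$ over $Q$. Let
\[
\alpha_p:=\pi_*\tau^*(H^p)\in H^{p,p}(X).
\]

\begin{lemma}\label{LEM:ZERO}
We have $\alpha_p\cdot\alpha_{k-p}=0$ for $2\le p\le k-2$.
\end{lemma}

\begin{proof}
Since $Q\times\P^1$ is a divisor in $\Pi\times\P^1$, we have
$D\cong\Pi\times\P^1$. Let $\iota:D\to\widehat X$ be the inclusion, and let $h$ and
$\phi$ be the hyperplane classes of the two factors of $D$. Then
\[
\iota^*\tau^*H=h,\qquad \phi^2=0,\qquad h^{k-1}=0,\qquad \int_Dh^{k-2}\phi=1.
\]
The normal bundle of $\Pi\times\P^1$ in $B$ has class $h-\phi$, and the divisor
$Q\times\P^1$ has class $2h$. So the normal bundle of $D$ in $\widehat X$ has class
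$-h-\phi$.

Consider
\[
\beta:=\tau^*H^p+\iota_*\big(h^{p-1}-h^{p-2}\phi\big).
\]
The second term is represented by a cycle of dimension $k-p\ge2$, which $\pi$ maps
into the curve $\Lambda$. Thus $\pi_*\beta=\alpha_p$. Moreover,
\[
\iota^*\beta=h^p-(h+\phi)\big(h^{p-1}-h^{p-2}\phi\big)=0 .
\]
The class $\pi^*\alpha_{k-p}-\tau^*H^{k-p}$ lies in the kernel of $\pi_*$. By the
formula for the cohomology of a blow-up, it is of the form $\iota_*\gamma$, so its
product with $\beta$ vanishes. The projection formula now gives
\[
\alpha_p\cdot\alpha_{k-p}=\beta\cdot\pi^*\alpha_{k-p}=\beta\cdot\tau^*H^{k-p}
=1+\int_D\big(h^{k-1}-h^{k-2}\phi\big)=0 . \qedhere
\]
\end{proof}

For $g\in{\rm PGL}_{k+1}(\C)$, we make $X$ into a model of $\P^k$ by means of
$g\circ\tau\circ\pi^{-1}$. The next lemma computes the graph of $f$ on this model.
Because the same $g$ is used in the source and in the target, the diagonal has to be
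treated separately.

\begin{lemma}\label{LEM:GRAPH}
Suppose that the dominant map $f:\P^k\dashrightarrow\P^k$ does not fix any
hypersurface pointwise. For general $g$, the induced self-map of $X$ satisfies
\begin{equation}\label{EQN:RANKONE}
f^*\beta=\deg_p(f)\,(\beta\cdot\alpha_{k-p})\,\alpha_p
\end{equation}
for all $0\le p\le k$ and all $\beta\in H^{p,p}(X)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\P^k\times\P^k$ be the graph of $f$, let $\Delta$ be the diagonal,
and put
\[
\sigma:=(g\circ\tau)\times(g\circ\tau):\widehat X\times\widehat X\to\P^k\times\P^k .
\]
Let $N\subset\widehat X\times\widehat X$ be the set of pairs with at least one
coordinate in $\tau^{-1}(\Pi)$. It has dimension $2k-1$, and $\sigma$ is an
isomorphism from its complement onto an open set. We claim that, for general $g$,
\begin{equation}\label{EQN:DIM}
\dim\big(\sigma^{-1}(\Gamma)\cap N\big)\le k-1 .
\end{equation}

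The diagonal action of ${\rm PGL}_{k+1}(\C)$ on $(\P^k\times\P^k)\setminus\Delta$ is
transitive. By Lemma \ref{LEM:KLEIMAN}, the part of $\sigma^{-1}(\Gamma)\cap N$ that
does not lie over $\Delta$ has dimension at most $k+(2k-1)-2k=k-1$.

To handle the part over $\Delta$, let $\Phi:=\{z:(z,z)\in\Gamma\}$. Each point of
$\Phi$ is either fixed or indeterminate, so our hypothesis gives $\dim\Phi\le k-2$.
Applying Lemma \ref{LEM:KLEIMAN} on $\P^k$, we get
\[
\dim(\Phi\cap g\Pi)\le k-4,\qquad \dim(\Phi\cap gQ)\le k-5 .
\]
The fiber of $\sigma$ over $(z,z)$ has dimension $2$ when $z\in g(\Pi\setminus Q)$,
and dimension $4$ when $z\in gQ$. These two loci thus contribute dimension at most
$k-2$ and $k-1$, respectively. This proves \eqref{EQN:DIM}.

By \eqref{EQN:DIM} and Lemma \ref{LEM:SUPPORT}, $\sigma^*[\Gamma]$ is the class of
the graph of the induced self-map of $\widehat X$. The map $\pi\times\pi$ sends that
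graph birationally onto the graph $\Gamma_f\subset X\times X$. Since
$[\Gamma]=\sum_p\deg_p(f)\,H^p\times H^{k-p}$, we conclude that
\[
[\Gamma_f]=(\pi\times\pi)_*\sigma^*[\Gamma]
=\sum_{p=0}^k\deg_p(f)\,\alpha_p\times\alpha_{k-p}.
\]
Substituting this into \eqref{EQN:PULLBACK} gives \eqref{EQN:RANKONE}.
\end{proof}

\begin{theorem13}
Let $k\ge4$, and suppose that the dominant map $f:\P^k\dashrightarrow\P^k$ does not
fix any hypersurface pointwise. There is a birational map $X\dashrightarrow\P^k$ for
which $f^*\circ f^*=0$ on $H^{p,p}(X)$ for every $2\le p\le k-2$.
\end{theorem13}

\begin{proof}
Take $g$ as in Lemma \ref{LEM:GRAPH}. The image of $f^*$ on $H^{p,p}(X)$ lies in the
span of $\alpha_p$, and
$f^*\alpha_p=\deg_p(f)(\alpha_p\cdot\alpha_{k-p})\alpha_p=0$ by Lemma \ref{LEM:ZERO}.
\end{proof}

\begin{remark}
A general line misses $\Pi$, so $\alpha_1\cdot\alpha_{k-1}=1$. Suppose that $f$ is a
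holomorphic endomorphism of degree at least $2$. Every iterate then has finitely many
fixed points, so for very general $g$ formula \eqref{EQN:RANKONE} holds for all of the
iterates at once. The resulting self-map of $X$ is $1$-stable and $(k-1)$-stable, but
it is not $p$-stable for any $2\le p\le k-2$. Compare with the threefold example in
\cite[\S6]{ROEDER}.
\end{remark}

\section{A cautionary example}\label{SEC:CAUTION}

By Theorem \ref{THM:APPROX}, once a model is high enough, no further blow-up can
move $r_1$ far from $\lambda_1$. We now show that two blow-ups can make $r_2$ as large
as we please. The first one creates a cycle of curves that are flipped by $f$, and the
second one turns their self-intersection numbers on an auxiliary surface into an
eigenvalue.

\begin{theorem14}
Let $k=4$ and suppose that every dense Zariski open subset of $X_0$ contains a
periodic orbit of $f$ of period at least two. Then every model is dominated by
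models on which $r_2$ is arbitrarily large.
\end{theorem14}

\begin{proof}
Let $X$ be a model, and let $U_0,U_1\subset X$ be as in \eqref{EQN:GOOD}. By
hypothesis $U_1$ contains a periodic orbit $(z_j)_{j\in\Z/n}$ of period $n\ge2$.
Each $z_j$ has finitely many preimages, and $f$ is a local biholomorphism at each of
them. Let $P$ be the finite set of those preimages that are not on the orbit.

\vspace{0.05in}
{\em The first blow-up.}
Since $n\ge2$, a general choice of planes $L_j\subset T_{z_j}X$ satisfies
$Df(L_{j-1})\cap L_j=0$ for all $j$. By Bertini's theorem there is a smooth surface
$S\subset X$ that passes through each $z_j$ with tangent plane $L_j$ and avoids $P$.
Let $X'$ be the blow-up of $X$ along $S$, and let $C_j\cong\P^1$ be the fiber over
$z_j$. Let $S^-\subset X'$ be the proper transform of the closure of
$(f|_{U_0})^{-1}(S)$, and let $G\subset X'\times X'$ be the graph of $f$.

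Near $z_{j-1}$ there are coordinates in which $S=\{x_1=x_2=0\}$ and
$f^{-1}(S)=\{x_3=x_4=0\}$. Over this neighborhood, $G$ is the product of the blow-ups
of the origins of the $(x_1,x_2)$-plane and of the $(x_3,x_4)$-plane. In one chart,
\begin{equation}\label{EQN:CHART}
x_1=u,\quad x_2=su,\quad x_3=w,\quad x_4=tw,
\end{equation}
and the surface $C_{j-1}\times C_j\subset G$ is given by $u=w=0$. Over this
neighborhood, the fibers of $\pr_1:G\to X'$ are curves over $S^-$ and points
elsewhere.

\vspace{0.05in}
{\em The second blow-up.}
Let $A$ be very ample on $X'$ and let $C=\bigcup_jC_j$. For large $d$, let $S'$ be
the intersection of two general members of $|dA|$ that contain $C$. These divisors
separate points off $C$, and their equations generate the rank three bundle
$N^*_{C/X'}\otimes\cO(dA)$. Hence:
\begin{itemize}
\item $S'$ is a smooth irreducible surface that avoids the points over $P$;
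\item $S'\cap S^-$ is the union of $C$ and a finite set;
\item $f$ is defined at the general point of $S'$ and does not map it into $S'$;
\item at any prescribed point of $C$, the line $N_{C/S'}\subset N_{C/X'}$ is general.
\end{itemize}
On the surface $S'$ we have
\begin{equation}\label{EQN:SELFINT}
C_j^2=\deg N_{C_j/X'}-2d\,(A\cdot C_j),
\end{equation}
which tends to $-\infty$ as $d\to\infty$.

Let $X''$ be the blow-up of $X'$ along $S'$, with exceptional divisor
$\rho:E\to S'$. The fiber of $X''\to X$ over $z_j$ is the ruled surface
$\Sigma_j=\rho^{-1}(C_j)$. Its class $\xi_j\in H^{2,2}(X'')$ is non-zero, and in fact
\begin{equation}\label{EQN:PAIR}
\xi_j\cdot E\cdot A=-(A\cdot C_j).
\end{equation}
We will prove that
\begin{equation}\label{EQN:CYCLE}
f^*\xi_j=(C_j^2)\,\xi_{j-1}.
\end{equation}
It follows that $r_2(X'')\ge\prod_j|C_j^2|^{1/n}$, which by \eqref{EQN:SELFINT} proves
the theorem.

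\vspace{0.05in}
{\em Proof of \eqref{EQN:CYCLE}.}
Let $a,b:Y\to X''$ resolve $f$. By Lemma \ref{LEM:SUPPORT}, $f^*\xi_j$ is the class
of a two-dimensional cycle supported on $a(b^{-1}(\Sigma_j))$. This set is contained
in the union of $\Sigma_{j-1}$ and the finitely many points over $P$. So
$f^*\xi_j=c\,\xi_{j-1}$ for some integer $c$, which we find by pairing with $E\cdot A$.

The product $a^*E\cdot b^*E$ is represented by a two-dimensional cycle on
$a^{-1}(E)\cap b^{-1}(E)$. Pushing it forward by $(\rho\circ a,\rho\circ b)$, we
obtain a two-dimensional cycle $W$ on $G\cap(S'\times S')$, and
\begin{equation}\label{EQN:W}
f^*\xi_j\cdot E\cdot A=\int_W\pr_1^*A\cdot\pr_2^*[C_j].
\end{equation}
Only the components of $W$ that meet $S'\times C_j$ contribute to the right-hand side.

Let $W_0$ be such a component. Since $S'$ avoids the points over $P$, the surface
$W_0$ meets $C_{j-1}\times C_j$. We have $\pr_1(W_0)\ne S'$, because $f$ does not map
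$S'$ into itself. So the fibers of $\pr_1|_{W_0}$ have positive dimension. By the
local description of $G$, the image $\pr_1(W_0)$ is then a curve in $S'\cap S^-$. This
curve meets $C_{j-1}$, so it equals $C_{j-1}$. Therefore $W_0=C_{j-1}\times C_j$.

It remains to find the multiplicity of $W_0$ in $W$. Near a general point $s$ of
$C_{j-1}$, the surface $S'$ is cut out by two functions whose linear parts in the
normal coordinates $(u,x_3,x_4)$ vanish together on a general line. For general $t$,
this line is not contained in the plane $x_4=tx_3$. So, in the chart
\eqref{EQN:CHART}, the pullback under $\pr_1$ of the ideal of $S'$ equals $(u,w)$ at
a general point of $W_0$. By symmetry, the same is true for $\pr_2$. Near such a
point, $a^*E$ and $b^*E$ are thus both the pullback of the exceptional divisor of the
blow-up of $G$ along the smooth surface $W_0$. The square of that divisor pushes
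forward to $-W_0$, so the multiplicity is $-1$.

The right-hand side of \eqref{EQN:W} is therefore $-(A\cdot C_{j-1})(C_j^2)$. By
\eqref{EQN:PAIR}, the left-hand side is $-c\,(A\cdot C_{j-1})$. Hence $c=C_j^2$.
\end{proof}

\begin{remark}
The eigenvalues produced here have nothing to do with the dynamics of $f$, since the
classes $\xi_j$ are supported over a single periodic orbit. They occur even for an
involution, all of whose dynamical degrees equal $1$.
\end{remark}

\begin{question}\label{QUESTION}
Let $2\le p\le k-2$. Does every dominant rational self-map admit a sequence of models
for which $r_p$ converges to $\lambda_p$? Can the sequence be chosen so that every
model is dominated by one of its terms?
\end{question}

\end{document}
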